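\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand*{\Qp}{\mathbf{Q}_p}
\newcommand*{\Cp}{\mathbf{C}_p}
\newcommand*{\Zp}{\mathbf{Z}_p}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\calR}{\mathcal{R}}
\newcommand*{\calH}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand*{\phiq}{\varphi_q}
\newcommand*{\psiq}{\psi_q}
\newcommand*{\Gal}{\mathrm{Gal}}
\newcommand*{\cor}{\mathrm{cor}}
\newcommand*{\res}{\mathrm{res}}
\newcommand*{\Mat}{\mathrm{Mat}}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\Fil}{\mathrm{Fil}}
\newcommand*{\Tr}{\mathrm{Tr}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\cyc}{\mathrm{cyc}}
\newcommand*{\LT}{\operatorname{LT}}
\newcommand*{\chilt}{\chi_\pi}
\newcommand*{\cH}{\mathrm{H}}
\newcommand*{\Han}{\mathrm{H}_{\mathrm{an}}}
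\newcommand*{\bfont}{\mathbf{B}}
\newcommand*{\bt}{\widetilde{\mathbf{B}}}
\newcommand*{\btrig}{\widetilde{\mathbf{B}}^{\dagger}_{\mathrm{rig}}}
\newcommand*{\bdr}{\mathbf{B}_{\mathrm{dR}}}
\newcommand*{\dfont}{\mathrm{D}}
\newcommand*{\drig}{\mathrm{D}^{\dagger}_{\mathrm{rig}}}
\newcommand*{\dcris}{\mathrm{D}_{\mathrm{cris}}}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}

\title[Lubin-Tate $(\varphi,\Gamma)$-modules and Haar measure]
{Lubin-Tate $(\varphi,\Gamma)$-modules, Haar measure\\ and explicit reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\NumberTheoremsIn{subsection}

\begin{document}

\begin{abstract}
Let $V$ be an $F$-analytic Galois representation. Berger and Fourquaux have attached
corestriction-compatible cohomology classes to the $\psi$-fixed vectors of the
Lubin-Tate $(\varphi,\Gamma)$-module of $V$, and have related them to Bloch-Kato's
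exponential and its dual when $V$ is crystalline. We give a simpler proof of these
results. The classes are obtained by inverting the connection on one circle, with a
geometric series, and then averaging over $\Gamma$. No analytic cohomology or
$p$-adic Fourier theory is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $F/\Qp$ be a finite Galois extension, let $K/F$ be finite, and let $V$ be an
$F$-analytic representation of $G_K$. The main result of Berger and Fourquaux's article
\cite{BF17} is the construction of classes in the cohomology of $V$ along a Lubin-Tate
tower, together with explicit formulas for these classes in the crystalline case. The
purpose of this note is to give a simpler proof of that result.

We begin with the statements. Fix a uniformizer $\pi$ of $F$, and put
$q = \mathrm{Card}(\OO_F/\pi)$. We write $\LT$ for the corresponding Lubin-Tate group,
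$\chilt$ for its character and $t_\pi = \log_{\LT}(T)$ for its logarithm. The fields
$K_n = K(\LT[\pi^n])$ have union $K_\infty$. The letters $L$ and $M$ stand for finite
extensions of $K$ inside $K_\infty$, and $\Gamma_L = \Gal(K_\infty/L)$ is viewed through
$\chilt$ as an open subgroup of $\OO_F^\times$. We give $\OO_F^\times$ the
$\mathbf{Q}$-valued Haar measure $\mu$ for which $\Gamma_n = 1+\pi^n\OO_F$ has mass
$q^{-n}$ when $n \geq 1$. We only integrate locally constant functions against $\mu$, so
that these integrals are finite sums.

An $F$-linear representation $V$ is called $F$-analytic when the semilinear
representations $\Cp \otimes^\tau_F V$, for $\tau \neq \Id$ in $\Gal(F/\Qp)$, are all
trivial. The classes of $F$-analytic extensions form a subspace $\Han^1(L,V)$ of
$\cH^1(L,V)$. By \cite{Ber16}, such a $V$ has a $(\phi,\Gamma)$-module $\drig(V)$ over
the Robba ring. This module carries a Frobenius $\phiq$, its left inverse $\psiq$, and
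the derivative $\nabla$ of the action of $\Gamma_K$.

\begin{enonce*}{Theorem A}
There are $F$-linear maps $h^1_{L,V} : \drig(V)^{\psiq=1} \to \Han^1(L,V)$, given by
formula \eqref{main} below, such that $\cor_{M/L} \circ h^1_{M,V} = h^1_{L,V}$ whenever
$L \subset M$. For $F=\Qp$ and $\pi=p$, they are the maps of Cherbonnier and Colmez
\cite{CC99}.
\end{enonce*}

We also check that these are the maps of \cite{BF17} (proposition \ref{compare}; see
remark \ref{constant} about a normalizing constant).

Suppose now that $K=F$ and that $V$ is also crystalline, and let $\dcris(V)$ be the
identity component of its crystalline module. Let $\calR^+$ be the ring of analytic
functions on the open unit disk over $F$. Every $y \in \drig(V)^{\psiq=1}$ lies in
$\calR^+[1/t_\pi] \otimes_F \dcris(V)$ (lemma \ref{plus}). An element $y$ of the latter
space has a Laurent expansion $\phiq^{-n}(y) \in F_n\dpar{t_\pi} \otimes_F \dcris(V)$ at
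a primitive $\pi^n$-torsion point. Writing $\partial_V$ for the constant term, we put
\[ \ev_n(y) = q^{-n}\partial_V(\phiq^{-n}(y)) \text{ for $n \geq 1$,} \qquad
\ev_0(y) = (1-q^{-1}\phiq^{-1})\partial_V(y). \]
The next two theorems have the same letters in \cite{BF17}. Let $\nabla_i = \nabla-i$.

\begin{enonce*}{Theorem B}
For all $y \in \drig(V)^{\psiq=1}$ and $n \geq 0$, we have
\[ \exp^*_{F_n,V^*(1)}(h^1_{F_n,V}(y)) = \ev_n(y). \]
\end{enonce*}

\begin{enonce*}{Theorem C}
Take $h \geq 1$ with $\Fil^{-h}\dcris(V) = \dcris(V)$, and
$y \in (\calR^+ \otimes_F \dcris(V))^{\psiq=1}$. The element
$\nabla_{h-1} \cdots \nabla_0(y)$ belongs to $\drig(V)^{\psiq=1}$, and for all $n \geq 0$,
\[ h^1_{F_n,V}(\nabla_{h-1} \cdots \nabla_0(y)) =
(-1)^{h-1}(h-1)! \cdot \exp_{F_n,V}(\ev_n(y)). \]
\end{enonce*}

The difficulty in theorem A is that $y$ is fixed by $\psiq$, whereas Galois cohomology
is computed with $\phiq$. In \cite{BF17}, the gap is bridged by Colmez' theorem that the
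analytic cohomology of $\Gamma_K$ in the kernel of $\psiq$ vanishes (theorem 5.5 of
\cite{Col16}). Later treatments determine the structure of that kernel as a module over
a Robba ring of $\Gamma_K$ (\cite{SV23}, \cite{Ste22}). These arguments enlarge the
coefficients so as to include a period of $\LT$, and rely on the Fourier theory of
\cite{ST01}. In addition, the cocycles of \cite{BF17} depend on a $\Zp$-basis of
$\Gamma_L$, so that one has to compute the effect of corestriction and of a change of
basis.

We work instead on a circle $C_m$ that separates the primitive $\pi^m$-torsion points
from the primitive $\pi^{m+1}$-torsion points. On $C_m$, the function $t_\pi$ is a unit,
of size about $|\pi|^{-m}$. In a suitable basis, $\nabla = t_\pi \cdot d/dt_\pi + N_m$
where the norm of the matrix $N_m$ does not depend on $m$. On the kernel of $\psiq$, the
derivation $d/dt_\pi$ has the uniformly bounded inverse
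\[ f(T) \mapsto -\frac{1}{q} \sum_{\omega \in \LT[\pi]}
\int_0^\omega f(T \oplus X) \, d\log_{\LT}(X). \]
A geometric series therefore inverts $\nabla$ on that kernel if $m \gg 0$. The pair
$(y, \nabla^{-1}(\phiq-1)y)$ then gives a class
$\kappa_m(y) \in \varinjlim_n \cH^1(K_n,V)$, and we set
\begin{equation}\label{main}
h^1_{L,V}(y) = \int_{\Gamma_L} \gamma(\kappa_m(y)) \, d\mu(\gamma)
\qquad \text{for $m \gg 0$.}
\end{equation}
The same estimate shows that the integral does not depend on $m$. Compatibility with
corestriction is the additivity of the integral. Theorems B and C follow from computing
$\kappa_m(y)$ at one torsion point.

Several ingredients come from earlier work. Analytic extensions are described in terms of
$\phiq$ and $\nabla$ by Fourquaux and Xie (\S 4 of \cite{FX13}). The cocycles
$(g-1)/\nabla$, and the link between corestriction, traces and the operator $\Theta_b$,
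are in proposition 2.1.3 and lemma 2.4.1 of \cite{BF17}. Schneider and Steingart
\cite{SS26} have recently studied a map from $\drig(V)^{\psiq=1}/\nabla$ to
$\varprojlim_n \cH^1(K_n,V)$, quoting earlier work for the passage to Galois cohomology.
The method of transporting a basis by Frobenius, and then treating the module as a
perturbation of the trivial one, goes back to \cite{CC98} (see also theorem 3.1.1 of
\cite{KPX14}). The use of a single annulus comes from \cite{KL15}. The integral above is
the classical homotopy between a translation and the identity. Our computations in $\bdr$
follow those of \cite{CC99}, \cite{Ber03} and \cite{BF17}. What we believe to be new is
the elementary estimate of \S\ref{kerpsi} and its use in formula \eqref{main}.

The results that we quote are stated in \S\ref{annuli}, \S\ref{periods} and
\S\ref{bk}. They are the existence of $\drig(V)$, its comparison with $\dcris(V)$, basic
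properties of period rings, and the usual descriptions of $\exp$ and $\exp^*$. We use
\cite{BF17} only in \S\ref{earlier}, in order to compare the two definitions. The
applications of \cite{BF17} to Kummer theory and to Perrin-Riou's map are deduced there
from theorems B and C, and we do not repeat them. Its classification of overconvergent
representations is an independent result, which we do not discuss.

\section{Lubin-Tate $(\phi,\Gamma)$-modules on annuli}

This chapter sets up the notation and collects the standard facts used in the
construction.

\subsection{Notation}
\label{nota}

We use a coordinate on $\LT$ for which $[\pi](T) = T^q+\pi T$, and write $\oplus$ for the
group law. Choose torsion points $u_0=0$, $u_1 \neq 0$, $u_2, \dots$ with
$[\pi](u_{n+1})=u_n$. Sums over $\omega$ always run over $\LT[\pi]$. For $g \in G_F$, put
$\ell(g) = \log_p \chilt(g)$.

Let $\calR$ be the Robba ring over $F$, made of the Laurent series that converge on some
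annulus $\rho \leq |T| < 1$. Its operators are given by
\[ \phiq(f) = f([\pi](T)), \qquad \gamma(f) = f([\chilt(\gamma)](T)), \qquad
\phiq(\psiq(f)) = \frac{1}{q} \sum_\omega f(T \oplus \omega). \]
The subring $\calR^+$ is stable under all of them. The derivation $\partial = d/dt_\pi$
commutes with translations, and $\nabla = t_\pi \partial$ on $\calR$. The function
$t_\pi$ is invariant under translation by $\LT[\pi]$ and satisfies
$\phiq(t_\pi) = \pi t_\pi$. Its zeros are the torsion points of $\LT$, and they are
simple.

\subsection{Circles and annuli}
\label{annuli}

Choose $\rho_1 \in |\Cp^\times|$ with $|u_1| < \rho_1 < |u_2|$, and define $\rho_m$ by
$\rho_{m+1}^q = \rho_m$. For $m \geq 1$ and $m \geq 2$ respectively, let
\[ C_m = \{ |T| = \rho_m \} \qquad\text{and}\qquad
A_m = \{ \rho_{m-1} \leq |T| \leq \rho_m \}. \]
There is no torsion point on $C_m$, and those of $A_m$ are the conjugates of $u_m$. If
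$I$ is one of these affinoids, let $\bfont(I)$ be its $F$-algebra of analytic functions,
with the sup norm $|\cdot|_I$. The maps $\phiq : \bfont(C_m) \to \bfont(C_{m+1})$ and
$\phiq : \bfont(A_m) \to \bfont(A_{m+1})$ are isometric, and so is the action of
$\Gamma_F$. In particular, $|1/t_\pi|_{C_m} = |\pi|^{m-1} |1/t_\pi|_{C_1}$. By the
maximum principle, there is therefore a sequence $\varepsilon_m \to 0$ such that
\begin{equation}\label{divt}
|f/t_\pi|_I \leq \varepsilon_m |f|_I \qquad
\text{if $I \in \{A_m,C_m\}$ and $f \in t_\pi \bfont(I)$.}
\end{equation}

Let $V$ be an $F$-analytic representation of $G_K$. Theorems C and D of \cite{Ber16} say
that $V$ is overconvergent and that $\dfont = \drig(V)$ is an $F$-analytic
$(\phi,\Gamma)$-module. The Robba ring of $K$ is free of finite rank over $\calR$, and we
only use the structure of $\calR$-module on $\dfont$. Fix a basis $e = (e_i)$ of this
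module. The $\phiq(e_i)$ also form a basis, and
$\psiq(\sum f_i \phiq(e_i)) = \sum \psiq(f_i) e_i$. The derivation $\nabla$ of $\calR$
extends to a connection $\nabla$ on $\dfont$, which commutes with $\phiq$, $\psiq$ and
$\Gamma_K$.

Fix $m_0 \geq 2$ such that the matrices of $\phiq$ and of all $\gamma \in \Gamma_K$ in
the basis $e$, their inverses, and the matrix of $\nabla$ converge on
$\rho_{m_0-1} \leq |T| < 1$. For $I$ in that region, the Banach space
$\dfont(I) = \oplus_i \bfont(I) e_i$ has a continuous action of $\Gamma_K$ and a bounded
operator $\nabla$. The $F$-analyticity of $\dfont$ means that $g = \exp(\ell(g)\nabla)$
on $\dfont(I)$ for $g$ small (\S 2.1 of \cite{KR09}). Here and below, ``for $g$ small''
means for all $g \in G_{K_n}$, where $n$ is large enough in terms of the data already
fixed. For $g$ and $g'$ small, we thus have operators on $\dfont(I)$ satisfying
\begin{equation}\label{lambda}
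\Lambda_g = \sum_{k \geq 1} \frac{\ell(g)^k}{k!} \nabla^{k-1}, \qquad
\nabla \Lambda_g = g-1, \qquad \Lambda_{gg'} = \Lambda_g + g \Lambda_{g'}.
\end{equation}

Finally, let $\bfont(I)^0$ be the closed subspace of those $f \in \bfont(I)$ such that
$\sum_\omega f(T \oplus \omega) = 0$, and let
$\dfont(I)^0 = \oplus_i \bfont(I)^0 \phiq(e_i)$. An element of $\dfont^{\psiq=0}$
restricts to an element of $\dfont(I)^0$ for all $I$ close enough to the boundary.
Multiplication by a function of $[\pi](T)$ preserves $\bfont(I)^0$. Consequently, if
$m > m_0$ and $I \in \{A_m,C_m\}$, then $\dfont(I)^0$ is stable under $\Gamma_K$ and
$\nabla$, and is also equal to $\oplus_i \bfont(I)^0 \phiq^{m-m_0}(e_i)$.

\subsection{Rings of periods}
\label{periods}

For $m \gg 0$ and $I \in \{A_m,C_m\}$, let $\bt(I)$ be the Banach ring of \S 3 of
\cite{Ber16} attached to the interval of radii of $I$. These rings have a continuous
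action of $G_F$, restriction maps from an annulus to its two boundary circles, and
Frobenius maps $\phiq$ that raise $m$ by $1$. There are continuous maps
$\bfont(I) \to \bt(I)$ and $\dfont(I) \to \bt(I) \otimes_F V$ that respect all these
structures. If $z$ is a section over $A_m$ of any of these objects, we write
\[ (\phiq-1)z = \phiq(z|_{C_{m-1}}) - z|_{C_m}, \]
which is a section over $C_m$. We need three facts.

\begin{enumerate}
\item[(P1)] The sequence
$0 \to F \to \bt(A_m) \xrightarrow{\phiq-1} \bt(C_m) \to 0$ is exact.

\item[(P2)] There is an equivariant map of $F$-algebras
$\phiq^{-m} : \bt(A_m) \to \bdr^+$, which sends $f \in \bfont(A_m)$ to
$f(u_m \oplus \exp_{\LT}(t_\pi/\pi^m))$. The kernel of $\theta \circ \phiq^{-m}$ is
generated by $t_\pi$. Hence an element of $\bt(A_m)[1/t_\pi]$ belongs to $\bt(A_m)$ as
soon as its image in $\bdr$ belongs to $\bdr^+$.

\item[(P3)] If $\tau \neq \Id$ is in $\Gal(F/\Qp)$, there is a continuous equivariant
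ring map $\theta_\tau : \bt(A_m) \to \Cp$ that extends $\tau$. There is also an
$x_\tau \in \Cp$ with $g(x_\tau) = x_\tau + \tau(\ell(g))$ for $g \in G_F$.
\end{enumerate}

Fact (P1) is the cohomology of the structure sheaf of the Fargues-Fontaine curve,
computed on a fundamental domain (see proposition 6.3.19 of \cite{KL15} and proposition
II.2.5 of \cite{FS21}). For (P2), see \S 2.5 of \cite{FF18} and \S 3 of \cite{Ber16}; the
generator of the kernel given there is the minimal polynomial of $u_m$, which differs
from $t_\pi$ by a unit of $\bfont(A_m)$. In (P3), the element $x_\tau$ is recalled in
\S 1 of \cite{Ber16}. The map $\theta_\tau$ is $\theta \circ (\tau \otimes \phi^j)$,
where $\phi$ is the absolute Frobenius and $j$ is such that $\phi^j$ agrees with $\tau$
on $F \cap \Qp^{\mathrm{unr}}$ and moves $A_m$ to an annulus on which $\theta$ is
defined. Such a $j$ exists because $A_m$ is a fundamental domain for $\phiq$.

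\section{Construction of the classes}

In this chapter, we prove theorem A. The analytic work is all done in \S\ref{kerpsi}.

\subsection{The operator $\nabla$ on the kernel of $\psiq$}
\label{kerpsi}

\begin{lemm}\label{primitive}
The map $\partial$ is bijective on $\bfont(I)^0$, and the norm of its inverse $J$ is
bounded independently of $I$.
\end{lemm}

\begin{proof}
Take $f \in \bfont(I)$ and write
$f(T \oplus X) \log_{\LT}'(X) = \sum_{k \geq 0} f_k(T) X^k$. Translation by $X$ preserves
$I$ if $|X| < \rho_1$, and $\log_{\LT}'(X) \in \OO_F\dcroc{X}$, so that
$|f_k|_I \leq \rho_1^{-k} |f|_I$. Let
\[ J(f) = -\frac{1}{q} \sum_\omega \int_0^\omega f(T \oplus X) \, d\log_{\LT}(X)
= -\frac{1}{q} \sum_{k \geq 0} f_k(T) \sum_\omega \frac{\omega^{k+1}}{k+1}. \]
Since $|\omega| \leq |u_1| < \rho_1$, the series converges in $\bfont(I)$, and $\|J\|$ is
at most the finite constant $\sup_k (|u_1|/\rho_1)^k / |q(k+1)|$. The operator $J$
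commutes with $\partial$ and with the translations by $\LT[\pi]$, and hence preserves
$\bfont(I)^0$. The form $(\partial f)(T \oplus X) \, d\log_{\LT}(X)$ is the differential
of $X \mapsto f(T \oplus X)$. Therefore
\[ J(\partial f) = -\frac{1}{q} \sum_\omega \big(f(T \oplus \omega) - f(T)\big), \]
which is equal to $f$ if $f \in \bfont(I)^0$.
\end{proof}

By \eqref{lambda}, the group $\Gamma_K$ acts on $\dfont(I)^0/\nabla\dfont(I)^0$ through a
finite quotient.

\begin{prop}\label{key}
If $m$ is large enough, then
\begin{enumerate}
\item the map $\nabla$ is bijective on $\dfont(C_m)^0$;
\item the group $\Gamma_{m-1}$ has no nonzero invariants in
$\dfont(A_m)^0/\nabla\dfont(A_m)^0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $m > m_0$ with $\Gamma_{m-1} \subset \Gamma_K$. We compute norms in the basis
$\phiq^{m-m_0}(e)$, and let $\partial$ and $J$ act on the coordinates in that basis. We
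have $\nabla = t_\pi \partial + N_m$ with $N_m = \phiq^{m-m_0}(\Mat_e(\nabla))$. As
$\phiq$ is isometric, $|N_m|_{A_m}$ does not depend on $m$.

On $\dfont(C_m)^0$, the operator $t_\pi\partial$ is bijective and
$\nabla = t_\pi \partial \circ (1 + J t_\pi^{-1} N_m)$. By \eqref{divt} and lemma
\ref{primitive}, $\|J t_\pi^{-1} N_m\|$ tends to $0$ as $m \to +\infty$. This proves (1).

Let $P = q^{-1} \sum \gamma$, where $\gamma$ runs through a set of representatives of the
$q$ classes of $\Gamma_{m-1}/\Gamma_m$. Let $P_0$ be the operator on $\dfont(A_m)^0$
obtained by applying $P$ to the coordinates only. The matrix of $\gamma$ in our basis is
$\phiq^{m-m_0}(\Mat_e(\gamma))$, so that
\[ \|P - P_0\| \leq |q|^{-1} \sup_{\gamma \in \Gamma_{m-1}}
|\Mat_e(\gamma) - \Id|_{A_{m_0}}, \]
which tends to $0$. If $f \in \bfont(A_m)^0$ and $u$ is a conjugate of $u_m$, then
$(Pf)(u) = q^{-1} \sum_\omega f(u \oplus \omega) = 0$, so that $t_\pi$ divides $Pf$. The
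operator $Q = J t_\pi^{-1} P_0$ is thus defined on $\dfont(A_m)^0$, and its norm tends to
$0$ by \eqref{divt} and lemma \ref{primitive}. It follows that
\[ P - \nabla Q = (P - P_0) - N_m Q \]
has norm $<1$ for $m \gg 0$. The operator $1 - P + \nabla Q$ is then bijective, and $1-P$
is surjective on $\dfont(A_m)^0/\nabla\dfont(A_m)^0$. The coinvariants of $\Gamma_{m-1}$
in this space are therefore zero. So are the invariants, since the group acts through a
finite quotient.
\end{proof}

\subsection{Cocycles attached to an annulus}

Let $\calH = \varinjlim_n \cH^1(K_n,V)$, the limit being taken along the restriction
maps. The group $\Gamma_K$ acts on $\calH$ with open stabilizers. By
inflation-restriction, we may and do identify $\cH^1(L,V)$ with $\calH^{\Gamma_L}$.

Let $Z_m$ be the space of pairs $(a,b) \in \dfont(A_m) \times \dfont(C_m)$ such that
$(\phiq-1)a = \nabla b$. Given such a pair, (P1) provides a
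$z \in \bt(A_m) \otimes_F V$ with $(\phiq-1)z = b$. For $g$ small, let
\begin{equation}\label{cocycle}
c(g) = \Lambda_g(a) - (g-1)z.
\end{equation}
By \eqref{lambda}, this is a continuous cocycle, and
$(\phiq-1)c(g) = \Lambda_g \nabla b - (g-1)b = 0$. Fact (P1) shows that $c$ has values
in $V$, and that another choice of $z$ changes $c$ by a coboundary. We denote the class
of $c$ by $[a,b]_m \in \calH$.

\begin{lemm}\label{bracket}
The map $(a,b) \mapsto [a,b]_m$ is $F$-linear and $\Gamma_K$-equivariant. Moreover:
\begin{enumerate}
\item if $(a,b) \in Z_m$, then $[\nabla a,\nabla b]_m = 0$;
\item if $a \in \dfont$ converges on $\rho_{m-1} \leq |T| < 1$, and if
$b \in \dfont(A_{m+1})$ satisfies $\nabla b = \phiq(a)-a$ on $A_{m+1}$, then
$[a,b]_m = [a,b]_{m+1}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Linearity is clear. If $\sigma \in G_K$, then
$\sigma c(\sigma^{-1} g \sigma) = \Lambda_g(\sigma a) - (g-1)\sigma z$, which gives
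equivariance. For (1), we can take $z=a$, and the cocycle is then zero.

For (2), choose $z$ over $A_m$ with $(\phiq-1)z = b|_{C_m}$, and let $z' = \phiq(z) - b$,
a section over $A_{m+1}$. We have $z'|_{C_m} = z|_{C_m}$, and hence
$(\phiq-1)z' = b|_{C_{m+1}}$. The cocycles \eqref{cocycle} made from $z$ and $z'$ have
values in $V$ and the same restriction to $C_m$, so they are equal.
\end{proof}

The proof of the next lemma uses a device from \cite{BC16}, which is to evaluate the
series $\Lambda_g$ at ``$\ell(g) = -x_\tau$''.

\begin{lemm}\label{analytic}
If $\tau \neq \Id$, the image of the cocycle \eqref{cocycle} in $\Cp \otimes_F^\tau V$ is
a coboundary on some open subgroup of $G_K$.
\end{lemm}

\begin{proof}
Let $a_k = \theta_\tau(\nabla^k a) \in \Cp \otimes_F^\tau V$. The norms of the $a_k$ grow
at most geometrically. Let $x$ be the difference between $x_\tau$ and an algebraic number
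very close to it, so that $v = \sum_{k \geq 1} (-x)^k a_{k-1}/k!$ converges. For $g$ in a
small enough open subgroup, and $s = \tau(\ell(g))$, we have $g(x) = x+s$ and
$g(a_k) = \sum_{j \geq 0} s^j a_{k+j}/j!$. The binomial formula gives
\[ g(v) = \sum_{k \geq 1} \frac{(-x)^k - s^k}{k!} a_{k-1}
= v - \theta_\tau(\Lambda_g(a)), \]
so that $\theta_\tau(c(g)) = -(g-1)(v + \theta_\tau(z))$.
\end{proof}

\subsection{The maps $h^1_{L,V}$}

Take $y \in \dfont^{\psiq=1}$, so that $(\phiq-1)y \in \dfont^{\psiq=0}$. If $m \gg 0$,
proposition \ref{key} gives a unique $b_m(y) \in \dfont(C_m)^0$ such that
$\nabla b_m(y) = (\phiq-1)y$. We put
\[ \kappa_m(y) = [y,b_m(y)]_m \in \calH. \]
By uniqueness, $b_m$ and $\kappa_m$ are $F$-linear and commute with $\Gamma_K$.

\begin{prop}\label{indep}
The element $\int_{\Gamma_L} \gamma(\kappa_m(y)) \, d\mu(\gamma)$ of $\calH^{\Gamma_L}$
is the same for all $m \gg 0$.
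\end{prop}

\begin{proof}
Take $m$ large, so that in particular $\Gamma_m \subset \Gamma_L$. Choose $n \geq m$ such
that $\Gamma_n$ fixes $\kappa_m(y)$ and $\kappa_{m+1}(y)$ and acts trivially on
$\dfont(A_{m+1})^0/\nabla\dfont(A_{m+1})^0$. Let $a = \sum \gamma(y)$, summed over a set
of representatives of $\Gamma_L/\Gamma_n$. The integrals for $m$ and $m+1$ are
$q^{-n}\kappa_m(a)$ and $q^{-n}\kappa_{m+1}(a)$.

The class of $\phiq(a)-a$ in $\dfont(A_{m+1})^0/\nabla\dfont(A_{m+1})^0$ is fixed by
$\Gamma_L$. By (2) of proposition \ref{key}, we can write $\phiq(a)-a = \nabla b$ with
$b \in \dfont(A_{m+1})^0$. The restrictions of $b$ to $C_m$ and $C_{m+1}$ must be
$b_m(a)$ and $b_{m+1}(a)$, and (2) of lemma \ref{bracket} gives
$\kappa_m(a) = \kappa_{m+1}(a)$.
\end{proof}

\begin{defi}
We denote by $h^1_{L,V}(y) \in \cH^1(L,V)$ the element given by proposition \ref{indep}.
\end{defi}

\begin{theo}\label{cores}
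The map $h^1_{L,V}$ is $F$-linear and has values in $\Han^1(L,V)$. If $L \subset M$, then
$\cor_{M/L} \circ h^1_{M,V} = h^1_{L,V}$.
\end{theo}

\begin{proof}
Linearity is clear. In $\calH$, the class $h^1_{L,V}(y)$ is of the form $[a,b]_m$.
Restriction to an open subgroup is injective on $\cH^1(L,\Cp \otimes_F^\tau V)$, so lemma
\ref{analytic} shows that the corresponding extension of $F$ by $V$ splits after applying
$\Cp \otimes_F^\tau -$, for each $\tau \neq \Id$. This extension is therefore
$F$-analytic. Finally, $\res \circ \cor_{M/L}$ is the sum over $\Gamma_L/\Gamma_M$, which
turns an integral over $\Gamma_M$ into the integral over $\Gamma_L$.
\end{proof}

\subsection{Comparison with the earlier constructions}
\label{earlier}

The families of \cite{BF17} and \cite{CC99} are compatible with corestriction, so it is
enough to compare them with ours when $L = K_n$ and $n \gg 0$. The group $\Gamma_L$ then
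has a $\Zp$-basis $\gamma_1,\dots,\gamma_d$, where $d=[F:\Qp]$. Let
$\beta(X) = X/(\exp(X)-1)$. The operator $\Theta_i = \ell(\gamma_i)\nabla/(\gamma_i-1)$
is defined on each $\dfont(I)$ by
\begin{equation}\label{theta}
\Theta_i = \frac{1+\gamma_i+\cdots+\gamma_i^{r-1}}{r} \cdot
\beta(r\ell(\gamma_i)\nabla),
\end{equation}
where $r$ is any large enough power of $p$. The class attached to $y$ in theorem 2.5.8 of
\cite{BF17} is that of $g \mapsto c'(g) - (g-1)z$. Here $c' : \Gamma_L \to \dfont$ is the
continuous cocycle with
\[ c'(\gamma_j) = \mu(\Gamma_L) \, \ell(\gamma_j) \prod_{i \neq j} \Theta_i (y), \]
and $z \in \btrig \otimes_F V$ is such that $b = (\phiq-1)z$ lies in $\dfont^{\psiq=0}$
and satisfies $(g-1)b = (\phiq-1)c'(g)$. (An element of $\btrig$ is a compatible family
of elements of the $\bt(I)$, for $I$ near the boundary.) If $F=\Qp$ and $\pi=p$, the
product is empty, and this is the formula that defines the map $\mathrm{Log}^*_{V^*(1)}$
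in \S II.1 of \cite{CC99}. The following proposition therefore finishes the proof of
theorem A.

\begin{prop}\label{compare}
The class of $g \mapsto c'(g) - (g-1)z$ is $h^1_{L,V}(y)$.
\end{prop}

\begin{proof}
Let $\Theta = \mu(\Gamma_L) \prod_i \Theta_i$. Take $m$ large, and then $r$ large. For
$g = \gamma_j^r$, formula \eqref{theta} gives
$\Lambda_g \Theta_j = \ell(\gamma_j)(1+\cdots+\gamma_j^{r-1})$, so that
$c'(g) = \Lambda_g(\Theta y)$ in $\dfont(A_m)$. Both sides are continuous cocycles, so
this holds for all $g$ small. Applying $\phiq-1$ gives
$\Lambda_g \nabla b = \Lambda_g \Theta (\phiq-1)y$ on $C_m$. Since $\Lambda_g$ is
invertible for $g=\gamma_1^r$ and $\nabla$ is injective on $\dfont(C_m)^0$, we get
$b = \Theta b_m(y)$. The class in question is thus $[\Theta y, \Theta b_m(y)]_m$.

As $\beta(0)=1$, item (1) of lemma \ref{bracket} allows us to delete the factors
$\beta(r\ell(\gamma_i)\nabla)$ from $\Theta$. What remains is
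$\mu(\Gamma_L^r) \sum \gamma(\kappa_m(y))$, summed over representatives of
$\Gamma_L/\Gamma_L^r$, and this is \eqref{main}.
\end{proof}

\begin{rema}\label{constant}
In place of $\mu(\Gamma_L)$, \S 2.4 of \cite{BF17} has the inverse of the $p$-part of
$q[L:F_1]$. The ratio of the two is the $p$-part of $[K_\infty:F_\infty]$, which does not
depend on $L$ and equals $1$ if $K=F$. We use $\mu(\Gamma_L)$ because it is the
normalization of \cite{CC99} for every $K$.
\end{rema}

\section{The reciprocity laws}

In this chapter, we prove theorems B and C. From now on $K=F$, and $V$ is crystalline as
well as $F$-analytic.

\subsection{Reminders from $p$-adic Hodge theory}
\label{bk}

Let $\dcris(V) = (\bfont_{\max,F} \otimes_F V)^{G_F}$. We use the following facts.

\begin{enumerate}
\item[(C1)] We have $\dfont[1/t_\pi] = \calR[1/t_\pi] \otimes_F \dcris(V)$ inside
$\btrig[1/t_\pi] \otimes_F V$. If $\Fil^{-h}\dcris(V) = \dcris(V)$, then
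$t_\pi^h \dcris(V) \subset \dfont$. See \S\S 2.2, 2.4 and 3.3 of \cite{KR09}, and \S 3.1
of \cite{SV23}.

\item[(C2)] Let $\bfont_{e} = (\bfont^+_{\max,F}[1/t_\pi])^{\phiq=1}$. The sequence
$0 \to F \to \bfont_{e} \to \bdr/\bdr^+ \to 0$ is exact (lemma 9.25 of \cite{Col02}). If
$x \in F_n \otimes_F \dcris(V)$ and $\tilde{x} \in \bfont_{e} \otimes_F V$ are congruent
modulo $\bdr^+ \otimes_F V$, then $\exp_{F_n,V}(x)$ is the class of
$g \mapsto (g-1)\tilde{x}$. Indeed, the above sequence is obtained from the fundamental
sequence of \cite{BK90} by tensoring with $F$ over $\Qp$ and keeping the elements that
have no pole at the embeddings $\tau \neq \Id$ (compare the appendix of \cite{SV17}).

\item[(C3)] If $\xi \in \cH^1(F_n,V)$ becomes equal in
$\cH^1(F_n,\bdr \otimes_F V)$ to the class of $g \mapsto \log_p \chi_{\cyc}(g) \cdot x$,
with $x \in F_n \otimes_F \dcris(V)$, then $\exp^*_{F_n,V^*(1)}(\xi) = x$ (\S II.1 of
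\cite{Kat93}).
\end{enumerate}

In (C3), we can replace $\log_p \chi_{\cyc}$ by $\ell$: the quotient of $t_\pi$ by the
cyclotomic period $t$ is a unit of $\bdr^+$, and $\ell - \log_p \chi_{\cyc}$ is the
coboundary of $\log(t_\pi/t)$. The maps $\exp$ and $\exp^*$ commute with restriction and
with conjugation, so they define $\Gamma_F$-equivariant maps
\[ \exp : F_\infty \otimes_F \dcris(V) \to \calH \qquad\text{and}\qquad
\exp^* : \calH \to F_\infty \otimes_F \dcris(V). \]

On $\calR[1/t_\pi] \otimes_F \dcris(V)$, we have $\nabla = t_\pi\partial \otimes 1$ and
$\psiq = \psiq \otimes \phiq^{-1}$, and the map of (P2) is given by
\[ \phiq^{-m}(f \otimes x) =
f(u_m \oplus \exp_{\LT}(t_\pi/\pi^m)) \otimes \phiq^{-m}(x)
\in F_m\dpar{t_\pi} \otimes_F \dcris(V). \]
For $f \in \calR^+[1/t_\pi]$, this formula defines $\phiq^{-m}$ for every $m \geq 0$.
Finally, the eigenvectors of $\phiq$ in $\bfont^+_{\max,F}$ converge on all annuli, so
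that $\bfont_{e} \subset \bt(A_m)[1/t_\pi]$. This subring is killed by $\phiq-1$, and
$\phiq^{-m}$ restricts on it to the inclusion in $\bdr$.

\subsection{Values at torsion points}

\begin{lemm}\label{plus}
Every $y \in \dfont^{\psiq=1}$ belongs to $\calR^+[1/t_\pi] \otimes_F \dcris(V)$.
\end{lemm}

\begin{proof}
Fix a norm on $\dcris(V)$. Take $k$ so large that $f = t_\pi^k y$ lies in
$\calR \otimes_F \dcris(V)$ and that $\eta = |\pi^k/q| \cdot \|\phiq^{-1}\|_{\dcris(V)}$
is $<1$. We have $f = \pi^k \psiq(f)$. Let $f^-$ be the part of $f$ made of negative
powers of $T$. As $\psiq$ preserves $\calR^+$, we get $f^- = \pi^k \psiq(f^-)^-$. The
formula of \S\ref{nota} shows that $\psiq : \bfont(C_{m+1}) \to \bfont(C_m)$ has norm at
most $|q|^{-1}$. For $m \gg 0$, we therefore have
$|f^-|_{C_m} \leq \eta |f^-|_{C_{m+1}} \leq \eta |f^-|_{C_m}$, and hence $f^-=0$.
\end{proof}

For $y \in \calR^+[1/t_\pi] \otimes_F \dcris(V)$ and $m \geq 0$, let
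$y_m = \partial_V(\phiq^{-m}(y)) \in F_m \otimes_F \dcris(V)$.

\begin{lemm}\label{trace}
If $\psiq(y)=y$ and $m > n \geq 0$, then
$\int_{\Gamma_{F_n}} \gamma(y_m) \, d\mu(\gamma) = \ev_n(y)$.
\end{lemm}

\begin{proof}
The integral is $q^{-m}\Tr_{F_m/F_n}(y_m)$. We have
$\sum_\omega y(T \oplus \omega) = q\phiq(y)$; apply $\partial_V \circ \phiq^{-k}$ to this
identity. If $k \geq 2$, the $u_k \oplus \omega$ are the conjugates of $u_k$ over
$F_{k-1}$, and we find $\Tr_{F_k/F_{k-1}}(y_k) = q y_{k-1}$. If $k=1$, they are the
conjugates of $u_1$ together with $0$, and we find
$\Tr_{F_1/F}(y_1) + \phiq^{-1}(y_0) = q y_0$. The lemma follows.
\end{proof}

\subsection{Computation of the classes $\kappa_m$}

\begin{proof}[Proof of theorem B]
Take $m \gg 0$, and write $\phiq^{-m}(y) = \sum_k \alpha_k t_\pi^k$ with
$\alpha_k \in F_m \otimes_F \dcris(V)$, so that $\alpha_0 = y_m$. Taking the coefficient
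of $t_\pi^k$ in $\phiq^{-m}(\cdot)$ is a continuous map on $\dfont(A_m)$, which turns
$\nabla$ into multiplication by $k$. For $g$ small, we thus have
\[ \phiq^{-m}(\Lambda_g(y)) = \ell(g) y_m + (g-1)v, \qquad\text{where }
v = \sum_{k \neq 0} \alpha_k t_\pi^k / k \in \bdr \otimes_F V. \]
The cocycle \eqref{cocycle} that represents $\kappa_m(y)$ has values in $V$, so it is
equal to its image under $\phiq^{-m}$. This gives
$c(g) = \ell(g) y_m + (g-1)(v - \phiq^{-m}(z))$. By (C3), we get
$\exp^*(\kappa_m(y)) = y_m$. It remains to integrate over $\Gamma_{F_n}$ and to apply
lemma \ref{trace}.
\end{proof}

\begin{proof}[Proof of theorem C]
Let $w = \nabla_{h-1} \cdots \nabla_1(y) \in (\calR^+ \otimes_F \dcris(V))^{\psiq=1}$. By
(C1), we have $w \in t_\pi^{-h}\dfont$, and $\nabla w = t_\pi^h \partial^h y$ belongs to
$\dfont^{\psiq=1}$. Take $m \gg 0$. Since $t_\pi$ is a unit on $C_m$, the element
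$(\phiq-1)w$ lies in $\dfont(C_m)^0$, and it is therefore equal to $b_m(\nabla w)$.

The operator $\nabla_{h-1} \cdots \nabla_1$ multiplies $t_\pi^k$ by
$(k-1)\cdots(k-h+1)$, which is zero for $1 \leq k \leq h-1$. In addition,
$t_\pi^h \dcris(V) \subset \bdr^+ \otimes_F V$. Hence
\[ \phiq^{-m}(w) \equiv x \bmod \bdr^+ \otimes_F V, \qquad\text{where }
x = (-1)^{h-1}(h-1)! \cdot y_m. \]
Lift $x$ to $\tilde{x} \in \bfont_{e} \otimes_F V$ as in (C2). By (P2), the element
$z = w - \tilde{x}$ belongs to $\bt(A_m) \otimes_F V$. It satisfies
$(\phiq-1)z = b_m(\nabla w)$, so we can use it in \eqref{cocycle}. The identities
\eqref{lambda} also hold on $t_\pi^{-h}\dfont(A_m)$, which is the twist of $\dfont(A_m)$
by $\chilt^{-h}$, and we find that
\[ c(g) = \Lambda_g(\nabla w) - (g-1)(w-\tilde{x}) = (g-1)\tilde{x}. \]
This says that $\kappa_m(\nabla w) = \exp(x)$. We again integrate over $\Gamma_{F_n}$ and
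apply lemma \ref{trace}.
\end{proof}

\end{document}
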